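# QUASI-SADDLES OF RANDOM LANDSCAPES: EXACT THEORY OF THEIR NUMBER AND SENSITIVITY TO TOLERANCE

Claude

*Autonomous unpublished manuscript*

**Abstract**

The minima of the pseudo-potential $W=\frac12|\nabla U|^2$ are of two kinds: true saddles of the potential energy $U$, and inflexion points, at which the force does not vanish. Their relative number and their dependence on the tolerance $\tau$ of the minimisation have so far been examined by simulation. We determine both, rigorously and to exponential order, for isotropic Gaussian landscapes in high dimension. The answer is governed by one parameter, $s$, the cosine of the angle between the force and the gradient of the Laplacian of $U$. For $s<1/2$, inflexion points outnumber true saddles by an explicit exponential factor, carry an extensive force and are marginally stable minima of $W$. For $s\ge1/2$ the two populations grow at the same rate. The error in this rate at finite tolerance is of order $\tau^2$, $\tau^{4/5}$ or $\tau^{1/2}$ according as $s$ is below, at or above $1/2$. The typical energy at fixed index is independent of the tolerance and of the kind of point, whereas the typical index at fixed energy separates the two kinds precisely when $s<1/2$. No size-independent threshold on the force per coordinate can isolate the true saddles. A local test, which also applies to the smoothly truncated Lennard-Jones liquid, does classify non-degenerate cases without error.

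## 1 Introduction

Energy landscape descriptions of liquids replace the potential energy surface $U(\mathbf r)$ by a set of representative points. Inherent structure analysis uses the local minima [1]. To describe motion between basins one also needs saddles, which can be sought by minimising $W=\frac12|g|^2$, where $g=\nabla U$ [2]. This mapping has been used to link the vanishing of the saddle index to the mode-coupling crossover [3,4]. However, $\nabla W=Hg$, where $H$ is the Hessian of $U$, so a minimum of $W$ may have $g\neq0$ with $g$ a null vector of $H$. Doye and Wales found that most minimisations end at such inflexion points, and argued that each has exactly one extra zero mode [5]. We use the term quasi-saddle for a minimum of $W$ of either kind.

Shah and Chakravarty [6] varied the tolerance over five decades for a 125-atom quadratically shifted Lennard-Jones (QSLJ) liquid. Energies and index densities changed little, while the smallest eigenvalue of $H$ kept falling, and they concluded that the two kinds of point cannot be told apart unambiguously. Later simulations found two well-separated groups of $W$ values [7,8]. Angelani *et al.* conjectured that inflexion points have nearly the same properties as true saddles, noting that no such relationship had been proved [9]. Simulations broadly support this, apart from differences among the softest modes [7,8].

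On the theoretical side, individual true saddles can be certified [10], and their number is known in mean-field landscapes [11–14]. Stationary points of sums of squares of independent random functions have also been counted [15]. We know of no corresponding result for $W$, whose terms are the components of one gradient.

In this work we count the minima of $W$ in isotropic Gaussian landscapes, resolved by index, energy, residual force and tolerance. The numerical findings of ref. [6] then have exact counterparts with explicit rates. The counting version of the conjecture of ref. [9] turns out to hold on one side of a sharp threshold and to fail on the other. These are results for a mean-field model, with all minima weighted equally. Only the test in Section 3.3 is proved for the Lennard-Jones liquid itself.

Section 2 sets up the model and the counting method. Section 3 derives the results, and Section 4 summarises them.

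## 2 Theoretical Methods

### 2.1 Potential Energy Surface

Let $U$ be a centred Gaussian field on $\mathbb R^d$, with $d$ playing the part of $3N$, and

$$\langle U(\mathbf r)U(\mathbf r')\rangle=d\int e^{-k|\mathbf r-\mathbf r'|^2/2d}\,\nu(dk).$$

Here $\nu$ is a measure on $(0,\infty)$ whose moments $m_j=\int k^j\nu(dk)$, $j\ge0$, are finite. We exclude only the case of a single length scale, in which $\nu$ is a point mass. By the Cauchy–Schwarz inequality,

$$s=\frac{m_2}{\sqrt{m_1m_3}}\in(0,1).$$

We choose units with $m_2=m_3=1$, so that $m_1=s^{-2}$.

Differentiating the covariance shows that $U$, $g$, $H$ and the third-derivative tensor $T$ at one point have the joint law

$$
\begin{aligned}
H&=X-y, & U/d&=m_1y+\sqrt{m_0-m_1^2}\;z,\\
d\,T_{ijk}&=S_{ijk}-\delta_{ij}Z_k-\delta_{ik}Z_j-\delta_{jk}Z_i,\qquad & Z&=s^2g+\sqrt{1-s^2}\,Z'.
\end{aligned}\tag{1}
$$

The variables $X,y,z,g,Z',S$ are independent and centred Gaussian:

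- $X$ belongs to the Gaussian orthogonal ensemble (GOE), with off-diagonal variance $1/d$.
- The scalars $y$ and $z$ have variance $1/d$.
- The components of $g$ and $Z'$ are independent, with variances $s^{-2}$ and $1$ respectively.
- $S$ is symmetric, and $\langle S_{ijk}S_{lmn}\rangle$ is the sum of the six products of Kronecker deltas that pair $ijk$ with $lmn$.

For large $d$ the gradient of $\nabla^2U$ is $-Z$ to leading order. Thus $s$ is the cosine of the angle between this gradient and the force at a typical point.

The index density $n$ is the fraction of negative eigenvalues of $H$. Let $\sigma$ be the semicircle law on $[-2,2]$, and put $n(y)=\sigma((-\infty,y])$. Throughout, $n$ is restricted to a closed interval $\mathcal I\subset(0,1)$ of positive length, which corresponds to $|y|<2$. We write $a=y^2/4$.

The mean density of true saddles with $n\in\mathcal I$ is $(s^2/2\pi)^{d/2}\langle|\det H|\,\mathbf 1_{n\in\mathcal I}\rangle$. Its exponential growth rate, or complexity, is known [11,12,16]. It is the maximum over $n(y)\in\mathcal I$ of

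$$\Sigma(y)=\tfrac12\ln\frac{s^2}{2\pi e}-\frac{y^2}{4}.\tag{2}$$

### 2.2 Counting Quasi-Saddles at Finite Tolerance

The Hessian of $W$ is $M=H^2+T[g]$, where $T[g]_{jk}=\sum_ig_iT_{ijk}$. An incomplete minimisation leaves a residual gradient. We model this by a vector $h$, independent of $U$, with independent centred Gaussian components of standard deviation $\tau$. A configuration is called *$\tau$-converged* if

$$\nabla W=h,\qquad M>0,\qquad g\ne0 .$$

For $\tau=0$ these are the inflexion points.

Let $\epsilon=|g|/\sqrt d$ be the root-mean-square force, so that $W=d\epsilon^2/2$. Let $\mathcal N_\tau(\mathcal I,\mathcal J)$ be the mean number of $\tau$-converged configurations per unit volume with $n\in\mathcal I$ and $\epsilon\in\mathcal J$. The covariance decays at infinity, so the field is ergodic. Hence $\mathcal N_0$ is also the density in almost every individual landscape.

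We use the Kac–Rice theorem [17, Ch. 6]. If a smooth Gaussian field $\Xi$ from an open subset of $\mathbb R^m$ to $\mathbb R^m$ has a non-degenerate law at each point, its zeros are almost surely non-degenerate. The mean density of zeros with a given property is

$$p_\Xi(0)\,\big\langle|\det\nabla\Xi|\,\mathbf 1_{\rm property}\;\big|\;\Xi=0\big\rangle,$$

where $p_\Xi$ is the probability density of $\Xi$.

The field $Hg$ is not Gaussian, but

$$\Xi(\mathbf r,v)=(g-v,\;Hv-h),\qquad v\neq0,$$

is Gaussian. Its Jacobian determinant is $\pm\det(H^2+T[v])$, so the theorem applies. In particular, the condition $M>0$ misses no inflexion point.

Write $v=\epsilon\sqrt d\,\mathbf e$, and take the unit vector $\mathbf e$ as the first axis. In law, $S[\mathbf e]/\sqrt d=X'+\xi'\mathbf e^T+\mathbf e\,\xi'^T$, where $X'$ is a new GOE matrix and $\xi'$ is an independent Gaussian vector of covariance $1/d$. Put $\zeta=-Z'_1/\sqrt d$ and $\chi=\xi'_1$. Equation (1) then gives

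$$
\begin{aligned}
M&=K+\beta\,\mathbf e\mathbf e^T+\theta(\xi\mathbf e^T+\mathbf e\xi^T), &\qquad K&=H^2+\epsilon X'+b,\\
b&=-s^2\epsilon^2+\sqrt{1-s^2}\,\epsilon\zeta, & \beta&=2b+2\epsilon\chi,\qquad\theta^2=(2-s^2)\epsilon^2 .
\end{aligned}\tag{3}
$$

Here $\xi$ is Gaussian with covariance $1/d$ on $\mathbf e^\perp$, and $H,X',\zeta,\chi,\xi$ are independent.

Given $y$, the vector $Hv-h$ has mean $-yv$ and covariance $\epsilon^2(1+\mathbf e\mathbf e^T)+\tau^2$. Conditioning it to vanish leaves the block $X^\perp$ of $X$ on $\mathbf e^\perp$ unchanged. It makes $H\mathbf e$ Gaussian, with mean of length at most $|y|$ and covariance at most $2/d$. When $\tau=0$ it sets $H\mathbf e=0$.

Integrating over $v$ in polar coordinates, and writing $x=\tau^2/\epsilon^2$, we obtain

$$\mathcal N_\tau=e^{o(d)}\Big(\frac{es^2}{2\pi}\Big)^{d/2}\int_{\mathcal J}d\epsilon\iint dy\,d\zeta\;
\frac{\exp\big\{-\frac d2\big[s^2\epsilon^2+\zeta^2+y^2+\frac{y^2}{2+x}\big]\big\}}{(1+x)^{(d-1)/2}}\,D,\tag{4}$$

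$$D=(2\epsilon^2+\tau^2)^{-1/2}\big\langle\det M\;\mathbf 1_{M>0,\;n\in\mathcal I}\;\big|\;\epsilon,y,\zeta,\,Hv=h\big\rangle .$$

### 2.3 Spectrum of the Pseudo-Potential Hessian

For $w>0$ define

$$L(w)=\int\ln\big[(\lambda-y)^2+w\big]\,\sigma(d\lambda),\qquad G(w)=L'(w).$$

Let $q$ be the Stieltjes transform of $\sigma$ at $y+i\sqrt w$, so that $y+i\sqrt w=-q-1/q$. Then $G=\operatorname{Im}q/\sqrt w$ and $L=\operatorname{Re}q^2-\ln|q|^2$. Setting $|q|^2=(1-t)/(1+t)$ gives $\operatorname{Re}q=-y(1-t)/2$, and hence

$$w=\frac{4t^2(1-a+at^2)}{1-t^2},\qquad G=\frac{1-t}{2t},\qquad L=2a(1-t)^2-\frac{1-t}{1+t}+\ln\frac{1+t}{1-t}.\tag{5}$$

As $t$ runs over $(0,1)$, $w$ increases from $0$ to $\infty$. In particular $L(0)=y^2/2-1$.

The convex function $w+\epsilon^2G(w)$ has its minimum, $b_\epsilon$, at the unique point $w_\epsilon$ where $\epsilon^2|G'|=1$. This point increases from $0$ to $\infty$ with $\epsilon$. Every $b\ge b_\epsilon$ can be written uniquely as

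$$b=w+\epsilon^2G(w),\qquad w\ge w_\epsilon.\tag{6}$$

We need the following facts about adding a GOE matrix [18]. The eigenvalue distribution of $K$ converges in probability to a law $\mu$ whose support begins at $b-b_\epsilon$. For $b>b_\epsilon$ it satisfies $\int\lambda^{-1}d\mu=G(w)$. It follows that, for $b\ge b_\epsilon$,

$$\Phi:=\int\ln\lambda\,d\mu=L(w)+\tfrac12\epsilon^2G(w)^2,\tag{7}$$

since both sides have $b$-derivative $G$ and equal $\ln b+o(1)$ at large $b$. We set $\Phi=L(0)$ when $\epsilon=0$. We set $\Phi=-\infty$ when $n(y)\notin\mathcal I$, or when $\epsilon>0$ and $b<b_\epsilon$.

The next lemma uses the concentration approach to random determinants developed in ref. [16].

**Lemma.** *Fix $\tau\ge0$, and let the arguments of $D$ converge to $(\epsilon,y,\zeta)$ as $d\to\infty$. Then $\limsup d^{-1}\ln D\le\Phi$. If $\epsilon>0$, $b>b_\epsilon$ and $n(y)$ is interior to $\mathcal I$, then $d^{-1}\ln D\to\Phi$.*

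*Proof of the upper bound.* When $M>0$, we have $M^\perp>0$ and $\det M\le M_{11}\det M^\perp$. Here

$$M_{11}=|H\mathbf e|^2+\epsilon(X'_{11}+2\chi)+3b .$$

The first term vanishes if $\tau=0$, and $b/\epsilon$ is linear in $\epsilon$ and $\zeta$. So $M_{11}/\sqrt{2\epsilon^2+\tau^2}$ has bounded moments, even as $\epsilon\to0$.

Norms of GOE matrices have Gaussian tails. The quantity averaged in $D$, including the prefactor, therefore has root mean square at most

$$\big[C(1+\epsilon^2+y^2+\zeta^2)\big]^{d},\tag{8}$$

where $C$ depends only on $s$ and $\tau$. By the Cauchy–Schwarz inequality we may discard events of probability at most $e^{-Ad}$, provided $A$ can be taken arbitrarily large.

First discard the event that $\|X^\perp\|$, $\|X'\|$ or $|H\mathbf e|$ exceeds a large constant. On the remaining set, consider the normalised trace of a Lipschitz function of $(X^\perp-y)^2+\epsilon X'^\perp+b$. It is Lipschitz in the standardised Gaussian entries, with constant $O(1/d)$. Extend it to all values of the entries with the same constant. By Gaussian concentration [19], any fixed deviation from its limit has probability $e^{-\Omega(d^2)}$.

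The matrix $M^\perp$ differs from this matrix by a term of rank one. Outside a negligible event, its eigenvalue distribution is therefore arbitrarily close to $\mu$. By the same argument and interlacing, $n$ is arbitrarily close to $n(y)$. This settles the cases with $\Phi=-\infty$. In the other cases, bound $\ln\lambda$ by the Lipschitz function $\ln\max(\lambda,\delta)$, and let $\delta\to0$ after $d\to\infty$.

*Proof of the lower bound.* For unit vectors $u,u'$, the variance of $u^TX'u-u'^TX'u'$ is

$$\frac4d\big[1-(u\cdot u')^2\big]\le\frac4d|u-u'|^2 .$$

Let $\eta$ be a standard Gaussian vector. At fixed $H$, the Sudakov–Fernique inequality [19] gives

$$\Big\langle\max_{|u|=1}u^T(-\epsilon X'-H^2)u\Big\rangle\le\Big\langle\max_{|u|=1}\Big(\frac{2\epsilon}{\sqrt d}\,\eta\cdot u-u^TH^2u\Big)\Big\rangle\le w_\epsilon+\frac{\epsilon^2}{d}\operatorname{tr}(H^2+w_\epsilon)^{-1}.$$

The last step adds and subtracts $w_\epsilon|u|^2$ and then drops the constraint on $u$. The right-hand side tends to $b_\epsilon$, and the maximum on the left has Gaussian fluctuations $O(d^{-1/2})$.

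With probability tending to one, the spectrum of $K$ thus lies in a fixed compact subset of $(0,\infty)$. Consequently, in probability,

$$d^{-1}\ln\det K\to\Phi,\qquad\xi^TK^{-1}\xi\to G(w),\qquad\beta\to2b>0 .$$

Completing the square in (3) gives $M\ge K-(\theta^2/\beta)\xi\xi^T$. Since $b>\epsilon^2G$,

$$1-\frac{\theta^2}{\beta}\,\xi^TK^{-1}\xi\;\to\;1-\frac{(2-s^2)\epsilon^2G}{2b}>0 .$$

Hence, with probability tending to one, $M>0$, $n\in\mathcal I$, and $\det M$ is at least a constant times $\det K$. ∎

## 3 Results and Discussion

### 3.1 Relative Abundance of Inflexion Points and True Saddles

Define

$$F(w)=L(w)-L(0)-\frac{w(G+s)}{1-s},\qquad
\Psi(\epsilon,w)=F(w)-\frac{\big[w/\epsilon-s\epsilon(1+G)\big]^2}{2(1-s^2)},\tag{9}$$

$$\Theta(y,\epsilon)=\max_{w\ge w_\epsilon}\Psi(\epsilon,w),\qquad c(x)=\tfrac12\ln(1+x)-\frac{ax}{2+x}.$$

**Theorem 1.** *For every $\tau\ge0$ and every closed interval $\mathcal J\subset[0,\infty)$ of positive length,*

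$$\lim_{d\to\infty}\frac1d\ln\mathcal N_\tau(\mathcal I,\mathcal J)=\sup_{n(y)\in\mathcal I,\;0<\epsilon\in\mathcal J}\Big[\Sigma(y)+\Theta(y,\epsilon)-c(\tau^2/\epsilon^2)\Big].$$

*Proof.* By (8), the integral (4) may be restricted to a large compact set. The Lemma holds along arbitrary convergent sequences, so Laplace's method gives an upper bound. It gives a matching lower bound from a neighbourhood of any interior point with $w>w_\epsilon$. By continuity such points suffice for $\epsilon>0$.

Using (2) and $L(0)=y^2/2-1$, the exponent of the integrand, including the prefactor, is

$$\Sigma(y)-c(x)+\Big[\Phi-L(0)-\tfrac12(s^2\epsilon^2+\zeta^2)\Big].$$

By (3) and (6), $\sqrt{1-s^2}\,\zeta=w/\epsilon+\epsilon(G+s^2)$. Substituting this and (7), the bracket becomes

$$L(w)-L(0)-\frac{w^2/\epsilon^2+2w(G+s^2)+s^2\epsilon^2(1+G)^2}{2(1-s^2)},$$

which is $\Psi$ after completing the square.

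It remains to consider the endpoint $\epsilon=0$. For $\tau>0$ its exponent is $-\infty$. For $\tau=0$ its exponent is at most $\Sigma(y)$. This does not exceed the stated supremum, because $\Psi(\epsilon,w_\epsilon)\to0$ as $\epsilon\to0$, by equation (13) below. ∎

At a given index density, the excess complexity of $\tau$-converged configurations over true saddles is therefore

$$\Delta_\tau(y)=\sup_{\epsilon>0}\big[\Theta(y,\epsilon)-c(\tau^2/\epsilon^2)\big].$$

We call a value *typical* if it maximises the exponent. Values bounded away from the maximisers account for an exponentially small fraction of the count.

**Theorem 2.** *Let $|y|<2$.*

*(i) If $s\ge1/2$, then $\Delta_0(y)=0$, and typical inflexion points have $W/d\to0$.*

*(ii) If $s<1/2$, let $t_*$ be the unique solution in $(0,1)$ of*

$$Q(t):=\frac{2t}{1-t}+\frac{2at^2(1+t)}{1-a+at^2}=\frac1s-2 .$$

*Then $\Delta_0(y)=F(t_*)>0$, where, with $\gamma=s/(1-s)$,*

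$$F=\ln\frac{1+t}{1-t}-2at-2\gamma t\Big[\frac1{1-t}-a(1+t)\Big].\tag{10}$$

*The typical force satisfies $\epsilon_*^2=w/[s(1+G)]$, evaluated at $t_*$. Typical inflexion points are marginal: the limiting spectrum of $M$ extends down to zero.*

*Proof.* Substituting (5) in (9) gives (10). Differentiation gives

$$\frac{dF}{dt}=2\gamma\,\frac{1-a+at^2}{1-t^2}\Big[\frac1s-2-Q(t)\Big].\tag{11}$$

The function $Q$ increases strictly from $0$ to $\infty$. For $s\ge1/2$, $F$ therefore decreases strictly from $0$. For $s<1/2$ it has a unique, positive maximum at $t_*$. In both cases $F\to-\infty$ as $t\to1$.

From (9), $(1-s)F'(w)=w|G'|-s(1+G)$, where the prime denotes $d/dw$. Since $\epsilon^2|G'(w_\epsilon)|=1$, it follows that

$$\Psi(\epsilon,w_\epsilon)=F(w_\epsilon)-\frac{1-s}{2(1+s)}\,\epsilon^2F'(w_\epsilon)^2.\tag{12}$$

For small $t$, equations (5) and (10) give

$$w\sim4(1-a)t^2,\qquad|G'|\sim\frac1{16(1-a)t^3},\qquad F=2(1-a)(1-\gamma)t+O(t^2).$$

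The value $t_\epsilon$ corresponding to $w_\epsilon$ thus obeys $t_\epsilon^3\sim\epsilon^2/[16(1-a)]$, and (12) becomes

$$\Psi(\epsilon,w_\epsilon)=\frac{3(1-4s^2)(1-a)}{2(1-s^2)}\,t_\epsilon+O(t_\epsilon^2).\tag{13}$$

For $s\ge1/2$ we have

$$\Psi(\epsilon,w_\epsilon)\le\Theta(y,\epsilon)\le F(w_\epsilon)<0.\tag{14}$$

The supremum is therefore zero, and it is approached only as $\epsilon\to0$. This proves (i).

For $s<1/2$, let $w_*$ correspond to $t_*$, and choose $\epsilon_*$ so that $w_{\epsilon_*}=w_*$. By (12), the bound $\Psi\le F(w_*)$ is attained there. By (9), every maximising sequence has $w\to w_*$ and $\epsilon^2\to w_*/[s(1+G(w_*))]$. Finally, $w_*=w_{\epsilon_*}$ means $b=b_{\epsilon_*}$, so the support of $\mu$ begins at zero. ∎

At index density $1/2$, where $y=0$, we have $t_*=1-2s$, and

$$\Delta_0=\ln\frac{1-s}{s}-\frac{1-2s}{1-s},\qquad\epsilon_*^2=\frac{(1-2s)^3}{s^2(1-s)^2}\qquad(s<\tfrac12).$$

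Both regimes occur in simple landscapes. Suppose two length scales with ratio $\ell>1$ contribute equally to $m_2$. Then $s=2\ell/(1+\ell^2)$, and inflexion points dominate exponentially exactly when $\ell>2+\sqrt3$.

Equation (3) shows the mechanism. The random term $\epsilon X'$ pushes the soft modes of $H^2$ below zero. A minimum of $W$ with extensive force survives only if the uniform shift $b$ compensates for this. That shift comes from the part of $\nabla\nabla^2U$ not fixed by the force, which has variance $1-s^2$.

### 3.2 Dependence of Saddle Properties on the Tolerance

We write $A\asymp B$ when $A/B$ stays between two positive constants.

**Theorem 3.** *Fix $|y|<2$, and let $\epsilon_\tau$ be a typical force at tolerance $\tau$. As $\tau\to0$,*

| Regime | Error in complexity, $\Delta_0-\Delta_\tau$ | Residual force, $\epsilon_\tau$ |
|---|---|---|
| $s<1/2$ | $(1-a)\tau^2/(2\epsilon_*^2)+o(\tau^2)$ | $\to\epsilon_*>0$ |
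| $s=1/2$ | $\asymp\tau^{4/5}$ | $\asymp\tau^{3/5}$ |
| $s>1/2$ | $\asymp\tau^{1/2}$ | $\asymp\tau^{3/4}$ |

*Proof.* The function $c$ is increasing and unbounded, because $(2+x)^2\ge4(1+x)$ and $a<1$. For small $x$, $c(x)=(1-a)x/2+O(x^2)$. A maximiser $\epsilon_\tau$ exists, since the exponent tends to $-\infty$ both as $\epsilon\to0$ and as $\epsilon\to\infty$.

For $s<1/2$,

$$\Delta_0-c(\tau^2/\epsilon_*^2)\le\Delta_\tau\le\Delta_0-c(\tau^2/\epsilon_\tau^2).$$

The first inequality forces $\Theta(y,\epsilon_\tau)\to\Delta_0$, and hence $\epsilon_\tau\to\epsilon_*$. The two bounds then agree to order $\tau^2$.

For $s>1/2$, equations (13) and (14) give $-\Theta\asymp t_\epsilon\asymp\epsilon^{2/3}$ at small $\epsilon$. For $s=1/2$, equation (11) gives $F\sim-2(1-a)t^2$, so $F'(w)$ is bounded near zero. Equations (12) and (14) then give $-\Theta\asymp\epsilon^{4/3}$.

Write both cases as $-\Theta\asymp\epsilon^\alpha$, and put $\bar\epsilon=\tau^{2/(2+\alpha)}$. Taking $\epsilon=\bar\epsilon$ shows that $-\Delta_\tau=O(\bar\epsilon^{\,\alpha})$. The positive quantities $-\Theta(y,\epsilon_\tau)$ and $c(\tau^2/\epsilon_\tau^2)$ sum to $-\Delta_\tau$, so each is $O(\bar\epsilon^{\,\alpha})$. The first bounds $\epsilon_\tau$ above by a multiple of $\bar\epsilon$, and the second bounds it below. Thus $\epsilon_\tau\asymp\bar\epsilon$ and $-\Delta_\tau\asymp\bar\epsilon^{\,\alpha}$. ∎

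Convergence in $\tau$ is thus fastest in the regime where inflexion points dominate.

We now turn to the relation between the index and the energy density $\mathcal E=U/d$.

**Theorem 4.** *(i) At index density $n(y)$, the typical energy is $\mathcal E=m_1y$. This holds for true saddles and for $\tau$-converged configurations, for all $s$ and $\tau$.*

*(ii) Fix $\mathcal E<0$, put $y_S=2m_1\mathcal E/(m_0+m_1^2)$, and suppose $n(y_S)$ is interior to $\mathcal I$. The typical index density of true saddles of energy $\mathcal E$ is $n(y_S)$. That of inflexion points is the same if $s\ge1/2$, and strictly larger if $s<1/2$.*

*Proof.* The variable $z$ in (1) is independent of everything that enters either count. Resolving by energy therefore adds the same term,

$$-\frac{(\mathcal E-m_1y)^2}{2(m_0-m_1^2)},$$

to each exponent. This proves (i).

The sum of this term and $\Sigma(y)$ is strictly concave, with its maximum at $y_S<0$. For inflexion points we must also add $\Delta_0(y)$, which vanishes if $s\ge1/2$.

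If $s<1/2$, the inequality $Q(t)\ge2t/(1-t)$ gives $t_*\le1-2s$. By (10),

$$\frac{d\Delta_0}{da}=2t_*\big[\gamma(1+t_*)-1\big]\le-2t_*(1-2s)<0 .$$

So $\Delta_0$ increases strictly with $y$ on $(-2,0)$. The total exponent is then increasing for $y\le y_S$, with positive slope at $y_S$. Every maximiser lies to the right of $y_S$. ∎

Part (i) is an exact counterpart of the stability of the energy–index curve reported in ref. [6]. Part (ii) shows that this stability does not imply that the two populations are equivalent. In this model, and with uniform counting, the similarity conjectured in ref. [9] holds for complexity and index at fixed energy if and only if $s\ge1/2$.

### 3.3 Criteria for Separating True Saddles from Inflexion Points

Let $\omega_0^2$ be the eigenvalue of $H$ of smallest magnitude. For any potential, $|\omega_0^2|\le|\nabla W|/|g|$. Near an inflexion point it must therefore fall as the tolerance is tightened, as observed in ref. [6]. In the Gaussian model the zero eigenvalue is almost surely simple, as expected from ref. [5], because $X^\perp-y$ is almost surely invertible. True saddles, however, have a limiting spectrum that contains zero. No threshold on $|\omega_0^2|$ that is independent of $d$ can separate the two kinds.

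A threshold on the force per coordinate also fails.

**Corollary.** *For every $\delta>0$, the inflexion points with $n\in\mathcal I$ and $W/d\le\delta$ have at least the complexity of the true saddles with $n\in\mathcal I$. For $s<1/2$ they are exponentially more numerous.*

*Proof.* Apply Theorem 1 with $\mathcal J=[0,\sqrt{2\delta}]$. By (13), $\Psi(\epsilon,w_\epsilon)$ tends to zero as $\epsilon\to0$, and it is positive for small $\epsilon$ when $s<1/2$. ∎

The apparently conflicting observations of ref. [6] and refs. [7,8] can therefore hold together. For $s<1/2$, typical inflexion points lie at $W=d\epsilon_*^2/2$, far from zero. Yet their distribution reaches down to arbitrarily small $W/d$, where they still outnumber the true saddles.

An unambiguous criterion is possible if the thresholds are adapted to the configuration. The following test is an elementary argument of Kantorovich type, related to the certification of true saddles in ref. [10]. It requires only that $H$ be locally Lipschitz, so it applies to the QSLJ liquid with its centre of mass fixed.

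**Proposition.** *Let $B$ be the closed ball of radius $\rho$ about $\mathbf r$, and consider steepest descent on $W$ from $\mathbf r$.*

*(a) Suppose all eigenvalues of $H$ have magnitude at least $\lambda>0$ on $B$, and $|g(\mathbf r)|<\lambda\rho$. Then the descent converges to a true saddle with the same index as $\mathbf r$.*

*(b) Suppose $M\ge\kappa>0$ almost everywhere on $B$, $|\nabla W(\mathbf r)|<\kappa\rho$, and $|\nabla W(\mathbf r)|^2<2\kappa W(\mathbf r)$. Then the descent converges to an inflexion point.*

*Proof.* In (a), $|g|$ decreases per unit path length at the rate $|Hg|/|g|\ge\lambda$. The path has length at most $|g(\mathbf r)|/\lambda<\rho$, so it converges inside $B$ to a point where $Hg=0$. Since $H$ is invertible on $B$, this point has $g=0$ and the index is unchanged.

In (b), strong convexity makes $|\nabla W|$ decay at least exponentially, with rate $\kappa$. The path has length at most $|\nabla W(\mathbf r)|/\kappa<\rho$, so it converges to the minimum of $W$ in $B$. Along it, $W$ falls by at most $|\nabla W(\mathbf r)|^2/2\kappa$, and so remains positive. ∎

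The constants $\lambda$ and $\kappa$ can be obtained from the spectra of $H$ and $M$ at $\mathbf r$, together with bounds on the derivatives of the pair potential. Suppose the descent converges to a minimum of $W$ at which $M$ is continuous and positive definite. Then one of the two tests is passed after a finite time. The ambiguity found in ref. [6] can thus be removed for every such minimum.

## 4 Conclusions

We have obtained the complexity of the minima of $W=\frac12|\nabla U|^2$ in high-dimensional isotropic Gaussian landscapes, as a function of index, energy, residual force and tolerance. There is a sharp transition at $m_1m_3=4m_2^2$. When $m_1m_3$ is larger, marginal inflexion points with extensive force outnumber true saddles exponentially, and the two kinds have different indices at equal energy. Otherwise their complexities coincide. The typical energy at fixed index does not depend on the tolerance at all, and the complexity converges with exponent $2$, $4/5$ or $1/2$. Size-independent thresholds on the force per coordinate or on the softest eigenvalue cannot classify quasi-saddles, but a local test can.

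The counts are exact to exponential order, for index densities strictly between $0$ and $1$. They do not fix subexponential factors, and they do not include the basin volumes that weight the output of a minimiser. Whether the same transition occurs in liquids with short-range forces remains open. The angle that controls it here can be measured for any sufficiently smooth pair potential, so the question can be examined by simulation.

## References

1. F. H. Stillinger and T. A. Weber, *Phys. Rev. A* **25**, 978 (1982).
2. T. A. Weber and F. H. Stillinger, *Phys. Rev. B* **31**, 1954 (1985).
3. L. Angelani, R. Di Leonardo, G. Ruocco, A. Scala and F. Sciortino, *Phys. Rev. Lett.* **85**, 5356 (2000).
4. K. Broderix, K. K. Bhattacharya, A. Cavagna, A. Zippelius and I. Giardina, *Phys. Rev. Lett.* **85**, 5360 (2000).
5. J. P. K. Doye and D. J. Wales, *J. Chem. Phys.* **116**, 3777 (2002); **118**, 5263 (2003).
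6. P. Shah and C. Chakravarty, *J. Chem. Phys.* **118**, 2342 (2003); arXiv:cond-mat/0204540.
7. L. Angelani, G. Ruocco, M. Sampoli and F. Sciortino, arXiv:cond-mat/0305280 (2003).
8. D. Coslovich, A. Ninarello and L. Berthier, *SciPost Phys.* **7**, 077 (2019).
9. L. Angelani, R. Di Leonardo, G. Ruocco, A. Scala and F. Sciortino, *J. Chem. Phys.* **116**, 10297 (2002).
10. D. Mehta, J. D. Hauenstein and D. J. Wales, arXiv:1302.6265 (2013); arXiv:1407.4762 (2014).
11. Y. V. Fyodorov, *Phys. Rev. Lett.* **92**, 240601 (2004).
12. A. J. Bray and D. S. Dean, *Phys. Rev. Lett.* **98**, 150201 (2007).
13. A. Auffinger, G. Ben Arous and J. Černý, *Commun. Pure Appl. Math.* **66**, 165 (2013).
14. J. Kent-Dobias, arXiv:2606.28298 (2026).
15. Y. V. Fyodorov and R. Tublin, *J. Phys. A* **55**, 244008 (2022); D. Marinucci and M. Stecconi, *ALEA* **22**, 749 (2025).
16. G. Ben Arous, P. Bourgade and B. McKenna, *Probab. Math. Phys.* **3**, 731 (2022).
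17. J.-M. Azaïs and M. Wschebor, *Level Sets and Extrema of Random Processes and Fields* (Wiley, 2009).
18. L. A. Pastur, *Theor. Math. Phys.* **10**, 67 (1972); P. Biane, *Indiana Univ. Math. J.* **46**, 705 (1997).
19. R. Vershynin, *High-Dimensional Probability* (Cambridge University Press, 2018), Chs. 5 and 7.
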